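\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,enumitem,hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\dif}{\mathrm{d}}
\newcommand{\ddb}{\I\partial\bar\partial}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\grad}{\operatorname{grad}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\cL}{\mathcal{L}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{eg}[defi]{Example}
\theoremstyle{plain}
\newtheorem{theo}[defi]{Theorem}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{lemma}[defi]{Lemma}
\newtheorem{maintheo}{Theorem}
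\renewcommand{\themaintheo}{\Alph{maintheo}}

\title{The c-map on variations of Hodge structure\\ of arbitrary odd weight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mantegazza and Saha presented the deformed supergravity c-map as a functor on certain variations of Hodge structure of weight $3$, and asked what their construction means for other variations.
We show that their manifolds $N_{2k}$ carry canonical complete Einstein metrics for every odd weight, arbitrary Hodge numbers and every $k\geq0$, over a large class of bases.
Over a compact base we give a necessary and sufficient condition for existence.
We then classify the complete Einstein metrics in a natural class containing both these metrics and the c-map.
The only further ones are the deformed c-map metrics themselves.
\end{abstract}

\section{Introduction}

\subsection{Background}

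The supergravity c-map \cite{FS} turns a projective special K\"ahler (PSK) manifold of complex dimension $n$ into a quaternionic K\"ahler manifold of dimension $4n+4$.
It has a one-parameter deformation, found in \cite{RSV} and studied geometrically in \cite{ACDM,MaS}, which produces many complete inhomogeneous Einstein metrics \cite{CDS,CGS}.

Mantegazza and Saha \cite{MS} recast the construction in Hodge theory.
A PSK structure amounts to a variation of polarised Hodge structure (VPHS) $E$ of weight $3$ with $\rk E^{3,0}=1$ and bijective Kodaira--Spencer map.
Their main theorem identifies the c-map space of parameter $k\geq0$ with the pullback $N_{2k}$ of $E$ to the exterior of a disc bundle in $(E^{3,0})^k$.
It also expresses the metric $g_{2k}$ in Hodge-theoretic terms, which makes the c-map a functor.
They observe that this description suggests a generalisation to other variations, where the result cannot in general be quaternionic K\"ahler, and they leave its interpretation open.
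The later work on the deformed c-map known to us, such as \cite{CRT,CGS,CGT}, stays within special K\"ahler geometry.

The closest results outside that setting concern flat bundles with harmonic metrics.
Lott \cite{Lott} reduced the Ricci soliton equation on such bundles to a harmonic-Einstein system on the base.
Lafuente and Thompson \cite{LT} extended this to nilpotent fibres, solved the system over closed surfaces using Higgs bundles, and obtained Einstein metrics as one-dimensional extensions.
Our case $k=0$ rests on the same mechanism.
Our concern is the deformed case, in which the radial variable no longer separates from the base in general.
Where it does separate, we meet ordinary differential equations of the kind studied by Calabi \cite{Calabi} and by Wang and Wang \cite{WW}.

\subsection{Main results}

Let $E\to M$ be a VPHS of odd weight $w$, with polarisation $Q$, flat connection $\nabla$ and Hodge metric $h$.
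Let $U$ be the real part of $E^{w,0}\oplus E^{0,w}$ and let $W=U^\perp$.
For $k\in\Z$ put
\[
Y=\{u\in(\det E^{w,0})^k:\ |u|>1\},\qquad N_{2k}=Y\times_M E .
\]
Choose a circle-invariant K\"ahler metric $g_Y$ on $Y$, a positive moment map $x$, and a positive invariant function $y$.
Write $g_Y=g_B+|Z|^2\varphi_Y^2$, where $Z$ generates the circle action, $\varphi_Y=Z^\flat/|Z|^2$, and $g_B$ is the quotient metric.
With $\Phi$ the tautological section of $E$, we say that
\begin{equation}\label{eq:type}
g=g_B+|Z|^2\Big(\varphi_Y-\tfrac12Q(\Phi,\nabla\Phi)\Big)^2+\big(x\,h|_W+y\,h|_U\big)(\nabla\Phi,\nabla\Phi)
\end{equation}
is a \emph{metric of c-map type}.
It is \emph{unstretched} if $y\equiv x$, and \emph{stretched} otherwise.
The metric $g_{2k}$ of \cite{MS} has this form, and it is stretched exactly when $k>0$.
Throughout, \emph{Einstein} means $\Ric(g)=-g$.

\begin{maintheo}\label{th:A}
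Let $E\to M$ be a VPHS of odd weight and let $k\geq0$.
Assume one of the following.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $M$ is compact and the period map is an immersion.
\item $M$ has a complete K\"ahler--Einstein metric of negative scalar curvature and bounded curvature.
\item $E$ is of Calabi--Yau type and its Weil--Petersson metric is complete.
\end{enumerate}
Then $N_{2k}$ carries exactly one complete unstretched Einstein metric of c-map type, and this metric is functorial in $E$.
If $E$ belongs to a complete PSK manifold and $k=0$, it is $2(n+3)g_0$.
\end{maintheo}

Case (c) is the analogue in every odd weight of a complete PSK manifold; the terms are defined in \S\ref{ssec:VPHS}.
Case (b) places no condition on $E$.
By \cite{Kob}, it applies to every quasi-projective base after a suitable divisor is removed.
In Theorem \ref{th:MA} we allow any Hermitian line bundle in place of $(\det E^{w,0})^k$, and for compact $M$ we determine exactly when the metric exists.

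One would like the deformed metric $g_{2k}$ itself to extend to other variations.
Our second result shows that it does not, and characterises $g_{2k}$ by the Einstein condition.

\begin{maintheo}\label{th:B}
Let $E\to M$ be a VPHS of odd weight $w\geq3$ such that $\det E^{w,0}$ has positive curvature and $E^{w-2,2}\neq0$, and let $k\in\Z$.
Then $N_{2k}$ carries a complete stretched Einstein metric of c-map type if and only if $E$ is the variation of a complete PSK manifold and $k>0$.
In that case the metric is $2(n+3)g_{2k}$.
\end{maintheo}

In case (c), with $E^{w-2,2}\neq0$, the classification is therefore complete.
The number of complete Einstein metrics of c-map type on $N_{2k}$ is zero for $k<0$, two for $w=3$ and $k>0$, and one in all other cases.
In particular, for $k>0$ the functor of Theorem \ref{th:A} has the same underlying manifolds as that of \cite{MS}, but different metrics.
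For non-compact bases our existence conditions are sufficient, and we do not claim that they are necessary.

\subsection{Outline}
Notation and quoted results are collected in \S\ref{sec:prelim}.
In \S\ref{sec:ricci} we compute the Ricci curvature of \eqref{eq:type}.
In \S\ref{sec:MA} we reduce the unstretched case to a Monge--Amp\`ere equation and solve it.
In \S\ref{sec:cmap} we return to the supergravity c-map, prove Theorem \ref{th:B}, and finish the proof of Theorem \ref{th:A}.

\section{Preliminaries, notation, and conventions}\label{sec:prelim}

The base $M$ is a connected complex manifold of dimension $n\geq1$.
A $J$-invariant symmetric tensor $b$ corresponds to the form $b(J\cdot,\cdot)$.
The curvature form of a Hermitian line bundle is $-\ddb\log|e|^2$, where $e$ is a local holomorphic frame.

\subsection{Variations of Hodge structure}\label{ssec:VPHS}

As in \cite{MS}, variations are real, no lattice is required, and $\I^{p-q}Q(\bar v,v)>0$ on $E^{p,q}$.
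We write $\rk E=2m$ and $E^p=E^{p,w-p}$ for $0\leq p\leq w$.
The Hodge metric is $h=Q(\cdot,I_{\mathrm W}\cdot)$, where $I_{\mathrm W}$ is the Weil operator.
We have
\[
\nabla=D+\Theta,\qquad \Theta=\theta+\theta^*,\qquad \theta=\textstyle\sum_p\theta_p .
\]
Here $D$ is the Chern connection of $\bigoplus E^p$, with curvature $-[\theta\wedge\theta^*]$, and $\theta_p$ is a holomorphic $1$-form with values in $\mathrm{Hom}(E^p,E^{p-1})$.
Put
\[
\eta_p=\I\tr(\theta_p\wedge\theta_p^*)\geq0,\qquad \eta=\textstyle\sum_p\eta_p .
\]
Then $\eta_p=\eta_{w+1-p}$, the bundle $\det E^p$ has curvature form $\eta_p-\eta_{p+1}$, and $\Lambda=\bigotimes_p(\det E^p)^p$ has curvature form $\eta$.
Moreover $\tr(\Theta\otimes\Theta)=\eta(\cdot,J\cdot)$.
Horizontal directions of the period domain have holomorphic sectional curvature bounded above by a negative constant \cite{GS}.
The same then holds for $\eta$ wherever it is positive.

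We say that $E$ is of \emph{Calabi--Yau type} if $w\geq3$, $\rk E^w=1$, and $\theta_w\colon T^{1,0}M\to\mathrm{Hom}(E^w,E^{w-1})$ is bijective.
Its \emph{Weil--Petersson metric} $g_M$ has K\"ahler form $\omega_M=\eta_w/2$.
Taking determinants gives
\begin{equation}\label{eq:RicWP}
\Ric(\omega_M)=\eta_{w-1}-(n+1)\eta_w .
\end{equation}
For $w=3$ these are precisely the variations of PSK manifolds \cite[\S3.3]{MS}, and \eqref{eq:RicWP} becomes
\begin{equation}\label{eq:RicPSK}
\eta-\Ric(\omega_M)=2(n+3)\omega_M .
\end{equation}

\subsection{Invariant K\"ahler metrics}

Let $L\to M$ be any Hermitian holomorphic line bundle, with curvature form $F$.
The case of the introduction is $L=(\det E^w)^k$, where $F=k\eta_w$.
Put
\[
Y=\{u\in L:|u|>1\},\qquad \sigma=-\log|u|^2,\qquad \varphi=\Im\partial\sigma ,
\]
so that $\dif\varphi=\ddb\sigma=F$.
Normalise the generator $Z$ of the circle action by $\varphi(Z)=1$.
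The quotient of $Y$ is $B=\R_{<0}\times M$, with first coordinate $\sigma$.

Let $\omega$ be an invariant K\"ahler form on $Y$ with moment map $x$, meaning $\iota_Z\omega=-\dif x$.
Put $\alpha=\partial_\sigma x$.
Then
\[
\grad x=2\partial_\sigma,\qquad |Z|^2=|\dif x|^2=2\alpha,\qquad Z^\flat=2\Im\partial x .
\]
The Hessian of $x$ is $J$-invariant and corresponds to $\ddb x$.
The tensor $\dif x^2+(Z^\flat)^2$ corresponds to $\dif x\wedge Z^\flat=2\I\,\partial x\wedge\bar\partial x$.

\begin{lemma}\label{lem:infty}
If $g_B$ is complete, then $x\to\infty$ as $\sigma\to0$, locally uniformly on $M$.
\end{lemma}
\begin{proof}
The length $\int_{-1}^0\sqrt{\alpha/2}\,\dif\sigma$ is infinite, so $\int_{-1}^0\alpha\,\dif\sigma=\infty$ by Cauchy--Schwarz.
Local uniformity follows because $x$ is continuous and increasing in $\sigma$.
\end{proof}

\subsection{Analytic tools}

A K\"ahler manifold has \emph{quasi-bounded geometry} if every point is the centre of a locally biholomorphic map from a fixed ball, such that the pulled-back metrics are uniformly equivalent to the Euclidean one and have uniformly bounded derivatives of each order.
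Such a manifold is complete and has bounded curvature.
We write $C_b^\infty$ for the tensors whose derivatives of each order are uniformly bounded in these charts.

Let $\Omega$ be a complete K\"ahler metric in complex dimension $d$, and let $\Delta=\tr_\Omega\ddb$.
We use the following results.
\begin{enumerate}[label=(T\arabic*)]
\item\label{T:CY} If $\Omega$ has quasi-bounded geometry and $\kappa\in C_b^\infty$, there is $\chi\in C_b^\infty$ such that $\Omega+\ddb\chi$ is uniformly equivalent to $\Omega$ and $(\Omega+\ddb\chi)^d=e^{\chi+\kappa}\Omega^d$ \cite{CY80,Kob}.
\item\label{T:OY} If $\Ric(\Omega)$ is bounded below and $\chi$ is bounded above, there is a sequence along which $\chi\to\sup\chi$, $|\dif\chi|\to0$ and $\limsup\Delta\chi\leq0$ \cite{CY75}.
\item\label{T:grad} If $\Ric(\Omega)\geq-\Omega$, $x>0$ and $\Delta x=x$, then $|\dif\log x|\leq C(d)$ \cite{CY75}.
\item\label{T:CL} If $\Ric(\Omega)\geq-\Omega$ and the K\"ahler metric $\widetilde\Omega$ has bisectional curvature at most $C_0\geq0$, then $\Delta\log\tr_\Omega\widetilde\Omega\geq-1-C_0\tr_\Omega\widetilde\Omega$ \cite{Lu}.
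\item\label{T:Roy} If $\Ric(\Omega)$ is bounded below and the K\"ahler metric $\widetilde\Omega$ has holomorphic sectional curvature bounded above by a negative constant, then $\widetilde\Omega\leq C\Omega$ \cite{Royden}.
\item\label{T:Shi} If $\Omega$ has bounded curvature, it is uniformly equivalent to a K\"ahler metric of quasi-bounded geometry.
If it is also K\"ahler--Einstein, it has quasi-bounded geometry itself.
See \cite{Shi} and \cite[Theorem 9]{WY}.
\end{enumerate}
The next lemma is the argument behind Yau's Schwarz lemma for volume forms.

\begin{lemma}\label{lem:comp}
Let $\Omega$ be complete with Ricci curvature bounded below.
If $0\leq\Omega'\leq\Omega+\ddb\chi$ and $(\Omega')^d\geq e^\chi\Omega^d$, then $\chi\leq0$.
\end{lemma}
\begin{proof}
Put $q=e^{\chi/d}$.
The inequality of means gives $\Delta\chi\geq d(q-1)$, so $\Delta q\geq q(q-1)$.
Applying \ref{T:OY} to $-(1+q)^{-1/2}$ gives a sequence along which $q\to\sup q$ and $\limsup(1+q)^{-2}\Delta q\leq0$.
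Hence $\sup q\leq1$.
\end{proof}

\section{Metrics of c-map type}\label{sec:ricci}

In this section we show that completeness can be read off on $B$ (Lemma \ref{lem:complete}), and we compute the Ricci tensor (Propositions \ref{pr:ricci} and \ref{pr:type}).

\subsection{Heisenberg action and completeness}

Let $N=Y\times_ME$ and $\beta=-\frac12Q(\Phi,\nabla\Phi)$, so that $\dif\beta=-Q(\nabla\Phi,\nabla\Phi)$.
We begin with a class wider than \eqref{eq:type}.
Let $g_Y$ be any invariant Riemannian metric on $Y$, let $H$ be any Euclidean metric on the pullback of $E$ to $B$, and put
\begin{equation}\label{eq:general}
g=g_B+|Z|^2(\varphi_Y+\beta)^2+H(\nabla\Phi,\nabla\Phi).
\end{equation}
Given a local parallel section $\xi$ of $E$, translate $\Phi$ by $\xi$ and flow along $Z$ for time $\frac12Q(\xi,\Phi)$.
This preserves $\varphi_Y+\beta$, $\nabla\Phi$ and the projection to $B$, so it is an isometry.
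These maps and the circle action generate a local Heisenberg action, which is transitive on the fibres of $N\to B$.

\begin{lemma}\label{lem:complete}
The metric $g$ is complete if and only if $g_B$ is.
\end{lemma}
\begin{proof}
The map $N\to B$ is a Riemannian submersion, which gives one implication.
Conversely, let $g_B$ be complete.
A Cauchy sequence in $N$ projects to a convergent sequence, so it eventually lies above a small compact set $K$ near which $E$ has a parallel frame.
The preimage of $K$ is the Heisenberg orbit of a compact set.
Hence closed balls of some fixed radius centred there are compact, and the sequence converges.
\end{proof}

\subsection{Ricci curvature}

Identify $\mathcal H=\ker\nabla\Phi$ with $TY$.
Identify its orthogonal complement $\mathcal V$ with $E$ by means of $\nabla\Phi$.
Define
\[
A=\tfrac12H^{-1}\nabla H,\qquad V=\sqrt{\det H/\det h},\qquad Q=H(S\cdot,\cdot).
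\]

\begin{prop}\label{pr:ricci}
The mixed Ricci components of \eqref{eq:general} vanish, and
\begin{align*}
\Ric|_{\mathcal H}&=\Ric(g_Y)-\operatorname{Hess}\log V-\tr(A\otimes A)-\tfrac14\tr(S^2)\,(Z^\flat)^2,\\
\Ric|_{\mathcal V}&=-V^{-1}\dv(VA)+\tfrac12|Z|^2S^2 .
\end{align*}
The second expression is an endomorphism of $E$, and its divergence is taken with $g_Y$ and $\nabla$.
\end{prop}
\begin{proof}
In a local parallel frame, $N$ is a circle bundle over $B\times\R^{2m}$.
Deleting $\beta$ from \eqref{eq:general} gives the generalised warped product $g_Y+H$.
Its Ricci tensor is given by the stated formulas without the terms in $S$; see \cite[\S4]{Lott}.

Both metrics induce the same metric on $B\times\R^{2m}$ and have the same function $z=|Z|$.
They differ only in the curvature $\mathcal F$ of the connection, which changes from $\dif\varphi_Y$ to $\dif\varphi_Y-Q$.
In the Kaluza--Klein formulas, $\mathcal F$ enters through $-\frac12z^2\mathcal F_{ik}\mathcal F_j{}^k$ in the base directions, through $\frac14z^2\mathcal F_{ij}\mathcal F^{ij}$ in the unit circle direction, and through the divergence of $z^3\mathcal F$ in the mixed components.
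The forms $\dif\varphi_Y$ and $Q$ live on orthogonal subspaces.
Also $z^3Q$ is divergence-free, because no coefficient depends on the point of $\R^{2m}$.
So the only changes are the two terms in $S$.
\end{proof}

Now let $H=x\,h|_W+y\,h|_U=h(\mathsf b\,\cdot,\cdot)$, where for the moment $x$ and $y$ are arbitrary positive functions on $B$.
Put
\[
a=\rk E^w,\qquad t=\frac yx,\qquad \tau=t-t^{-1},\qquad G=\frac{(t-1)^2}{2t}.
\]
Then $V=x^{m-a}y^a$ and $S^2=-\mathsf b^{-2}$.
Write $\cL f=\frac1{2V}\dv(V\grad f)$.
Split $\Theta=\Theta_0+\Theta_++\Theta_-$, where $\Theta_+\colon W\to U$, $\Theta_-\colon U\to W$, and $\Theta_0$ preserves $U$ and $W$.
If $w=1$, we assume $y=x$.
Since $2A=\dif\log\mathsf b-\Theta-\mathsf b^{-1}\Theta\mathsf b$, we find
\begin{gather}
A=\tfrac12\dif\log\mathsf b-\Theta_0-\tfrac12(1+t^{-1})\Theta_+-\tfrac12(1+t)\Theta_-,\label{eq:A}\\
\tr(A\otimes A)=\tfrac{m-a}2(\dif\log x)^2+\tfrac a2(\dif\log y)^2+(\eta+G\eta_w)(\cdot,J\cdot).\label{eq:AA}
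\end{gather}
For an orthonormal frame $e_i$ of $TY$,
\begin{equation}\label{eq:div}
V^{-1}\dv(VA)=\sum_i\big((D_{e_i}A)(e_i)+[\Theta(e_i),A(e_i)]\big)+A(\grad\log V).
\end{equation}
Let $P_U=\sum_i\Theta_+(e_i)\Theta_-(e_i)$ and $P_W=\sum_i\Theta_-(e_i)\Theta_+(e_i)$.
The part of $\Ric|_{\mathcal V}$ that preserves each $E^p$ is then
\begin{equation}\label{eq:diag}
-\cL\log\mathsf b-\tfrac12|Z|^2\mathsf b^{-2}+\tfrac\tau2(P_U-P_W).
\end{equation}
This already rules out stretching in higher weight, whatever the metric $g_Y$.

\begin{lemma}\label{lem:nogo}
Let $w\geq5$, $\theta_w\not\equiv0$ and $E^{w-2}\neq0$.
If \eqref{eq:general} is Einstein with $H=x\,h|_W+y\,h|_U$, then $y\equiv x$.
\end{lemma}
\begin{proof}
Both $E^{w-1}$ and $E^{w-2}$ lie in $W_\C$, where the first two terms of \eqref{eq:diag} are scalar.
The operator $P_W$ vanishes on $E^{w-2}$, and it equals $\sum_i\theta_w(e_i)\theta_w(e_i)^*$ on $E^{w-1}$.
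Hence $\tau=0$ on the dense set where $\theta_w\neq0$.
\end{proof}

\begin{prop}\label{pr:type}
Let $g$ be of c-map type, with K\"ahler form $\omega$ on $Y$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $g$ is Einstein, $w\geq3$ and $\eta_w>0$, then $y$ is locally a function of $x$.
\item Suppose that $y$ is locally a function of $x$.
Then $\Ric|_{\mathcal H}$ is $J$-invariant if and only if $(y')^2-2yy''=1$.
In that case $y$ is a polynomial in $x$ with $y''=2\epsilon$ constant, and
\begin{align}
\Ric|_{\mathcal H}&=\Ric(\omega)-\ddb\log V-\eta-\frac{a\epsilon}y\,\dif x\wedge Z^\flat-G\eta_w,\label{eq:RH}\\
\Ric|_W&=-\frac{\cL x}x-\frac\tau2P_W,\qquad
\Ric|_U=-\frac{y'\cL x-2\epsilon\alpha}y+\frac\tau2P_U .\label{eq:RV}
\end{align}
All other components vanish.
\end{enumerate}
\end{prop}
\begin{proof}
Since $Y$ is K\"ahler and $\theta$ is holomorphic, each of $\Theta_0$ and $\Theta_\pm$ is $D$-divergence-free.
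The sums $\sum_i\Theta_0(e_i)\Theta_-(e_i)$ and $\sum_i\Theta_+(e_i)\Theta_0(e_i)$ vanish, being metric traces of tensors of type $(2,0)+(0,2)$.
Also $\Theta(\grad x)=0$, because $\grad x$ is tangent to the fibres of $Y\to M$.
So, apart from \eqref{eq:diag}, the only terms of $\Ric|_{\mathcal V}$ are multiples of $\Theta_0(\grad y)$ and $\Theta_\pm(\grad y)$.
By \eqref{eq:A}, the component $U\to W$ of \eqref{eq:div} is
\[
-\tfrac12\big(t-1+a(1+t)\big)\,\Theta_-(\grad\log y).
\]
The factor $t-1+a(1+t)$ is positive when $a\geq1$.
Under the hypotheses of (i), $\grad y$ is therefore tangent to the fibres of $Y\to M$.
It is also orthogonal to $Z$, so it is proportional to $\grad x$.
This proves (i), and shows that under the hypothesis of (ii), $\Ric|_{\mathcal V}$ equals \eqref{eq:diag}.

By Proposition \ref{pr:ricci} and \eqref{eq:AA}, $\Ric|_{\mathcal H}$ is the sum of the $J$-invariant tensor
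$\Ric(g_Y)-(\log V)'\operatorname{Hess}x-(\eta+G\eta_w)(\cdot,J\cdot)$ and
\[
\Big(\frac{m-a}{2x^2}+a\,\frac{(y')^2-2yy''}{2y^2}\Big)\dif x^2+\Big(\frac{m-a}{2x^2}+\frac a{2y^2}\Big)(Z^\flat)^2 .
\]
This gives the criterion, which is the condition found in \cite{WW}.
(If $a=0$, then $y$ plays no role and we take $y=x$.)
Differentiating it gives $y'''=0$, so $y$ is a single polynomial on the connected manifold $Y$, and $(y')^2=1+4\epsilon y$.
Consequently
\[
(\log V)''=-\frac{m-a}{x^2}-\frac a{y^2}-\frac{2a\epsilon}y ,
\]
and \eqref{eq:RH} follows.
Finally, $\cL f(x)=f'\cL x+f''\alpha$ turns \eqref{eq:diag} into \eqref{eq:RV}.
\end{proof}

\section{The unstretched metrics}\label{sec:MA}

In this section we translate the unstretched Einstein equation into a Monge--Amp\`ere equation on an auxiliary complex manifold (Proposition \ref{pr:reduction}).
We then solve that equation (Theorem \ref{th:MA}) and check the hypotheses in the three cases of Theorem \ref{th:A} (Proposition \ref{pr:tame}).

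\subsection{Reduction to a scalar equation}

Let $d=n+m+1$ and
\[
X=\{(u,v)\in L\times\C^m:\ |u|^2>e^{|v|^2}\},\qquad \sigma=|v|^2-\log|u|^2 .
\]
With $\gamma=\ddb|v|^2$ we have $\ddb\sigma=F+\gamma$.
The circle action and the maps $(u,v)\mapsto(ue^{\bar c\cdot v+|c|^2/2},v+c)$, for $c\in\C^m$, generate a holomorphic Heisenberg action with quotient $B$.
Fix a Hermitian metric $\omega_0$ on $M$ and put
\[
\rho=\eta-\Ric(\omega_0),\qquad \vol=\tfrac{d!}{n!\,m!}\,\omega_0^n\wedge\gamma^m\wedge\I\,\partial\sigma\wedge\bar\partial\sigma .
\]
The Ricci form of $\vol$ is $\Ric(\omega_0)$, as one sees in the coordinate $\zeta=-\log u$.

\begin{prop}\label{pr:reduction}
Unstretched Einstein metrics on $N$ correspond bijectively to functions $\phi$ on $B$ which satisfy, on $X$,
\begin{equation}\label{eq:MA}
\Omega:=\rho+\ddb\phi>0,\qquad \Omega^d=e^\phi\,\vol .
\end{equation}
Here $\omega=\Omega|_{v=0}$ and $x=\partial_\sigma\phi$.
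The metric on $N$ is complete if and only if $\Omega$ is.
Moreover $\Ric(\Omega)=\eta-\Omega$ and $\Delta x=x$.
\end{prop}
\begin{proof}
Given $(\omega,x)$, apply \eqref{eq:type} to the constant variation $\C^m$ of weight $1$, with $h=2|\dif v|^2$ and $\beta=\Im(\bar v\cdot\dif v)$.
The map $(u,v)\mapsto(ue^{|v|^2/2},v)$ identifies its total space with $X$.
It preserves $\sigma$ and identifies $\varphi+\beta$ with $\Im\partial\sigma$.
The resulting metric on $X$ is therefore Hermitian, with fundamental form $\Omega=\omega+\dif(x\beta)$, so it is K\"ahler.

For $y=x$, formulas \eqref{eq:RH} and \eqref{eq:RV} read
\[
\Ric|_{\mathcal H}=\Ric(\omega)-m\,\ddb\log x-\eta,\qquad \Ric|_{\mathcal V}=-\cL x/x .
\]
They involve $E$ only through $m$ and $\eta$, and $\eta=0$ for the constant variation.
Hence the metric on $N$ is Einstein if and only if $\Ric(\Omega)=\eta-\Omega$.
This equation is \eqref{eq:MA} for the invariant function $\phi=\log(\Omega^d/\vol)$.

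For any function $\phi$ on $B$, the form $\ddb\phi$ on $X$ is the sum of the corresponding form on $Y$ and $\dif(\partial_\sigma\phi\,\beta)$.
This gives $x=\partial_\sigma\phi$, and also the converse construction.
Both metrics have quotient $g_B$, so Lemma \ref{lem:complete} gives the claim on completeness.
The local flow of $\partial_\sigma$ is holomorphic and preserves $\rho$ and $\vol$.
Differentiating \eqref{eq:MA} along it gives $\Delta x=x$.
\end{proof}

\subsection{Existence and uniqueness}

\begin{defi}
The pair $(E,L)$ is \emph{tame} if $F\geq0$ and $\omega_0$ can be chosen K\"ahler of quasi-bounded geometry, with $\eta,F\in C_b^\infty$, so that the following holds.
For every $\delta>0$ there are $\psi_\delta\in C_b^\infty$ and $c_\delta>0$ with
\begin{equation}\label{eq:tame}
\rho+\delta F+\ddb\psi_\delta\geq c_\delta\,\omega_0 .
\end{equation}
\end{defi}

\begin{theo}\label{th:MA}
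Let $E\to M$ be a VPHS of odd weight and $L\to M$ a Hermitian holomorphic line bundle.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $N$ carries at most one complete unstretched Einstein metric.
If it carries one, then $F\geq0$.
\item If $(E,L)$ is tame, then $N$ carries one.
\item If $M$ is compact, then $N$ carries one if and only if $F\geq0$ and $c_1(K_M\otimes\Lambda)+\delta\,c_1(L)$ is a K\"ahler class for every $\delta>0$.
\end{enumerate}
\end{theo}

We cannot apply \ref{T:CY} directly, because $F$ may degenerate and $\rho$ need not be positive.
We perturb both, and prove estimates that survive the limit.

\begin{proof}[Proof of \textup{(ii)}]
The form $\omega_1=\rho+F+\ddb\psi_1$ lies in $C_b^\infty$ and is uniformly equivalent to $\omega_0$.
It is the curvature form of a Hermitian metric on $L_1=K_M\otimes\Lambda\otimes L$.
For $j\geq1$ put $F_j=F+\omega_1/j$ and $\rho_j=\rho+\omega_1/j$.
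Let $X_j\subset(L^j\otimes L_1)\times\C^m$ be the domain on which
\[
-\infty<\sigma:=|v|^2-j^{-1}\log|u|^2<0,\qquad u\neq0 .
\]
Then $\ddb\sigma=F_j+\gamma$.
Like $X$, the domain $X_j$ has a Heisenberg action with quotient $B$ and a volume form $\vol$.

Over a quasi-coordinate chart $z$ of $M$, put $\zeta=-j^{-1}\log u$.
For a suitable holomorphic frame,
\begin{equation}\label{eq:sigma}
\sigma=2\Re\zeta+\ell_j(z)+|v|^2 ,
\end{equation}
where $\ell_j=\ell+\ell'/j$ is a potential of $F_j$, is $O(|z|^2)$, and has uniformly bounded derivatives.
Write $s=-\sigma$.
Constants are independent of $j$ unless they carry that index.

\emph{Step 1: the perturbed equation.}
Let
\[
f=-(m+2)\log s+n\log(1+1/s).
\]
As a function of $\sigma$, its derivatives $f'$ and $f''$ are comparable to $1/s$ and $1/s^2$, and each $s^lf^{(l)}$ with $l\geq1$ is bounded.
Choose $\delta$ with $\delta F\leq\omega_1/j$.
Then $\omega_j'=\rho_j+\ddb\psi_\delta\geq c_\delta\omega_0$, and
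\[
\widehat\Omega=\omega'_j+\ddb f=\omega_j'+f'(F_j+\gamma)+f''\,\I\,\partial\sigma\wedge\bar\partial\sigma
\]
is a K\"ahler form.

It has quasi-bounded geometry.
Indeed, by the Heisenberg action it suffices to consider points with $z=v=0$ and $\zeta=-s_0/2$.
There we use the coordinates
\[
z=\min(1,\sqrt{s_0})\,z',\qquad v=\sqrt{s_0}\,v',\qquad \zeta=-s_0/2+s_0\zeta' .
\]
By \eqref{eq:sigma}, on a fixed small ball $s/s_0$ lies in $[\frac12,\frac32]$ and has bounded derivatives.
Since $F_j$ is uniformly equivalent to $\omega_0$ for fixed $j$, the form $\widehat\Omega$ is uniformly equivalent to the Euclidean form in these coordinates, and has bounded derivatives.
Furthermore,
\[
\frac{\widehat\Omega^d}{e^f\,\vol}=s^{m+2}(f')^mf''\,\frac{(\omega_j'+f'F_j)^n}{(1+1/s)^n\,\omega_0^n},
\]
and the logarithm of this function lies in $C_b^\infty$.

By \ref{T:CY} there is a function $\phi_j$, with $\phi_j-f$ bounded, such that $\Omega_j=\rho_j+\ddb\phi_j$ is uniformly equivalent to $\widehat\Omega$ and $\Omega_j^d=e^{\phi_j}\vol$.
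Its Ricci form is $\eta+\omega_1/j-\Omega_j\geq-\Omega_j$.
By Lemma \ref{lem:comp}, complete solutions are unique, so $\phi_j$ is a function on $B$.

\emph{Step 2: bounds for the potential.}
We claim that, for each $\delta>0$,
\begin{equation}\label{eq:C0}
-\delta s-(m+2)\log s-C_\delta\ \leq\ \phi_j\ \leq\ f+C .
\end{equation}
For the upper bound, choose $C'$ with $\rho_j\leq C'\omega_0$ for all $j$, and put $\overline\Omega=C'\omega_0+\ddb f$.
As in Step 1, this has quasi-bounded geometry, and $\overline\Omega^d\leq e^{f+C}\vol$ with $C$ independent of $j$.
Apply Lemma \ref{lem:comp} with $\Omega=\overline\Omega$, $\Omega'=\Omega_j$ and $\chi=\phi_j-f-C$.

For the lower bound, put $\underline\phi=\delta\sigma+\psi_\delta-(m+2)\log s-C_\delta'$.
By \eqref{eq:tame},
\[
\Omega':=\rho_j+\ddb\underline\phi\ \geq\ c_\delta\omega_0+s^{-1}\gamma+s^{-2}\,\I\,\partial\sigma\wedge\bar\partial\sigma .
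\]
So $(\Omega')^d\geq e^{\underline\phi}\vol$ for large $C'_\delta$.
Apply Lemma \ref{lem:comp} with $\Omega=\Omega_j$ and $\chi=\underline\phi-\phi_j$.

\emph{Step 3: bounds for the metric.}
Put $\widetilde\phi=\sigma+\psi_1+e^\sigma$ and
\[
\widetilde\Omega=\rho_j+\ddb\widetilde\phi=(1+2/j)\,\omega_1+\gamma+\ddb e^\sigma .
\]
We have $e^\sigma=|e^\zeta|^2e^{\ell_j+|v|^2}$, and $|e^\zeta|<1$ at $z=v=0$.
At such points, in the coordinates $(z,v,e^\zeta)$, the metric $\widetilde\Omega$ is uniformly equivalent to the Euclidean one and has bounded derivatives.
Its curvature is therefore bounded independently of $j$.

Let $\chi=\phi_j-\widetilde\phi$ and $\mathcal T=\tr_{\Omega_j}\widetilde\Omega$.
By \eqref{eq:C0} with $\delta=\frac12$, we have $\chi\geq s/4-C$.
Comparison with $\widehat\Omega$ gives $\mathcal T\leq C_j(1+s)$.
So, with $C_0$ as in \ref{T:CL}, the function $\log\mathcal T-(C_0+1)\chi$ is bounded above.
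Since $\Delta\chi=d-\mathcal T$, \ref{T:CL} gives
\[
\Delta\big(\log\mathcal T-(C_0+1)\chi\big)\geq\mathcal T-C .
\]
By \ref{T:OY} and the lower bound on $\chi$, it follows that $\mathcal T\leq Ce^{(C_0+1)\chi}$.

Call the set where $\sigma$ lies in a given compact subinterval of $\R_{<0}$ a \emph{slab}.
On a slab, $\chi$ and $\phi_j$ are uniformly bounded by \eqref{eq:C0}.
The bound on $\mathcal T$ and the equation $\Omega_j^d=e^{\phi_j}\vol$ then show that $\Omega_j$ and $\widetilde\Omega$ are equivalent there, uniformly in $j$.

\emph{Step 4: the limit.}
Work in the coordinates $(z,v,\zeta)$.
The bounds just obtained give local $C^{1}$ bounds on $\phi_j$, then local H\"older bounds on its second derivatives by \cite{Wang}, and then bounds of all orders by Schauder theory.
Since $\ell_j\to\ell$ and $\rho_j\to\rho$, a subsequence of $\phi_j$ converges smoothly on $B$ to a solution $\phi$ of \eqref{eq:MA} on $X$.
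It satisfies \eqref{eq:C0}, and on each slab $\Omega\geq c\,(\omega_0+\gamma)$ for some $c>0$.

\emph{Step 5: completeness.}
As in Proposition \ref{pr:reduction}, $x_j=\partial_\sigma\phi_j$ is positive and satisfies $\Delta x_j=x_j$.
By \ref{T:grad} we obtain $|\dif\log x|_\Omega\leq C$ in the limit.
The function $\phi$ is convex in $\sigma$.
Comparing its values at $\sigma$ and at $-1$ by means of \eqref{eq:C0}, we get
\[
x\leq\frac{\delta s+(m+2)\log s+C_\delta+C}{s-1}\quad(s>1),
\qquad
x\geq-(m+2)\log s-C\quad(s\ll1).
\]
As $\delta$ is arbitrary, $x\to0$ as $s\to\infty$ and $x\to\infty$ as $s\to0$, both uniformly on $M$.
Along a path of finite length $\log x$ is bounded, so the path stays in a slab.
Its projection to $M\times\C^m$ then has finite length for the complete metric $\omega_0+\gamma$.
Hence the path stays in a compact set.
\end{proof}

\begin{proof}[Proof of \textup{(i)} and \textup{(iii)}]
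Two complete solutions of \eqref{eq:MA} have Ricci curvature bounded below, so they coincide by Lemma \ref{lem:comp}.

Let $\phi$ be a complete solution and let $\delta>0$.
Over an open subset of $M$ on which $x$ takes the value $\delta$ in every fibre, the function
\[
\lambda_\delta=\min_\sigma(\phi-\delta\sigma)
\]
is smooth.
On the level set $\{x=\delta\}\subset Y$ we have $\partial\phi=\delta\,\partial\sigma+\partial\lambda_\delta$.
So the K\"ahler quotient of $\omega$ at this level is
\begin{equation}\label{eq:quot}
\rho+\delta F+\ddb\lambda_\delta>0 .
\end{equation}
By Lemma \ref{lem:infty}, this applies on any relatively compact set once $\delta$ is large, and the minimum is then attained in $(-1,0)$.
Thus $\phi(-1,\cdot)\leq\lambda_\delta\leq\phi(\sigma,\cdot)-\delta\sigma$ for every $\sigma<0$, so $\lambda_\delta/\delta\to0$ locally uniformly as $\delta\to\infty$.
Dividing \eqref{eq:quot} by $\delta$ and taking the limit as currents gives $F\geq0$.
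This proves (i).

Now let $M$ be compact.
On $\{\sigma\leq-1\}$ we have $x\leq C$.
Suppose that the ball of radius $R$ about $p\in X$ lies in this region.
The function $x-C\operatorname{dist}(p,\cdot)^2/R^2$ attains its maximum over the ball at an interior point $p'$.
Laplacian comparison, in the barrier sense, gives
\[
x(p)\leq x(p')=\Delta x(p')\leq C'(1+R)/R^2 .
\]
Since $B$ is complete and $\{-1\}\times M$ is compact, we may let $R\to\infty$ as $\sigma(p)\to-\infty$.
Hence $x$ takes every positive value in every fibre, and \eqref{eq:quot} holds on all of $M$ for every $\delta>0$.
This proves necessity in (iii).
Conversely, the conditions in (iii) imply tameness by the $\partial\bar\partial$-lemma, so (ii) applies.
\end{proof}

\subsection{Tame variations}

\begin{prop}\label{pr:tame}
In each of the cases \textup{(a)}, \textup{(b)} and \textup{(c)} of Theorem \ref{th:A}, the pair $(E,(\det E^w)^k)$ is tame for every $k\geq0$.
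\end{prop}
\begin{proof}
We have $F=k\eta_w\geq0$.
The forms $\eta_p$ have uniformly bounded derivatives in any family of holomorphic charts defined on a fixed ball, after shrinking the ball.
Indeed, the period map on such a ball can be normalised to send the centre to a fixed point.
By the curvature bound of \cite{GS} and the Ahlfors--Schwarz lemma, these maps form a normal family, and $\eta_p$ is the pullback of an invariant form.
It remains to find $\omega_0$.

In case (a), $\eta>0$, so $\Lambda$ is ample and $M$ is projective.
As $\eta$ has negative holomorphic sectional curvature, $M$ contains no rational curve, and $K_M$ is nef by \cite{Mori}.
Thus $K_M\otimes\Lambda$ is ample, which gives \eqref{eq:tame}.

In case (b), take for $\omega_0$ the K\"ahler--Einstein metric with $\Ric(\omega_0)=-\omega_0$.
It has quasi-bounded geometry by \ref{T:Shi}, and $\rho\geq\omega_0$.

In case (c), take $\omega_0=\omega_M$.
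Its Ricci curvature is bounded below by \eqref{eq:RicWP}, so $\eta\leq C\omega_M$ by \ref{T:Roy}.
Hence $\theta$ is bounded, and so is the curvature of $T^{1,0}M\cong\mathrm{Hom}(E^w,E^{w-1})$.
In the charts supplied by \ref{T:Shi}, $\omega_M=\eta_w/2$ is uniformly equivalent to the Euclidean metric, and its derivatives are bounded by the first paragraph.
Finally, \eqref{eq:RicWP} gives $\rho\geq(n+2)\eta_w$.
\end{proof}

\section{The supergravity c-map}\label{sec:cmap}

In this section we check that $g_{2k}$ is an Einstein metric of c-map type (Proposition \ref{pr:cmap}).
We then show that there are no other complete stretched ones, and discuss functoriality.

\subsection{Radial metrics}

Suppose that $x$ and $y$ depend only on $\sigma$.
Then $Z^\flat=2\alpha\varphi$, and $\omega-\dif(x\varphi)$ is a closed $(1,1)$-form annihilated by $Z$.
So $\omega=\omega'+\dif(x\varphi)$ for a closed $(1,1)$-form $\omega'$ on $M$.
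Let $\omega_x=\omega'+xF$, with metric $g_x$.
Then
\begin{equation}\label{eq:radial}
g_B=\frac{\dif x^2}{2\alpha}+g_x,\qquad
\cL x=\frac{\partial_x(V\alpha\,\omega_x^n)}{V\omega_x^n}.
\end{equation}
If moreover $\omega_x=b(x)\,\omega_M$ for a fixed K\"ahler form $\omega_M$, then $\Ric(\omega)=\Ric(\omega_M)-\ddb\log(b^n\alpha)$.
Using $\ddb f(x)=\dif(\alpha f'\varphi)$, we obtain
\begin{equation}\label{eq:radialRic}
\Ric(\omega)-\ddb\log V+\omega=\Ric(\omega_M)+\omega'+\dif\big((x-\cL x)\varphi\big).
\end{equation}

For a PSK manifold and $k\geq0$, the metric of \cite[Theorem 5.4]{MS}, in the form given in the remark following that theorem, is
\begin{multline*}
g_{2k}=\frac{r^2+2k}{(r^2-2k)^2}\,\dif r^2+\frac{r^2}{r^2-2k}\,g_M+\frac{4r^2\,(\varphi+\beta)^2}{(r^2+2k)(r^2-2k)^2}\\
+\Big(\frac h{r^2-2k}+\frac{4k\,h|_U}{(r^2-2k)^2}\Big)(\nabla\Phi,\nabla\Phi),\qquad r^2>2k .
\end{multline*}

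\begin{prop}\label{pr:cmap}
Put $\epsilon=2k/(n+3)$ and $x=2(n+3)/(r^2-2k)$.
Then $2(n+3)g_{2k}$ is the radial metric of c-map type with
\begin{equation}\label{eq:cmapdata}
\omega_x=(n+3)(2+\epsilon x)\,\omega_M,\qquad
\alpha=\frac{x^2(2+\epsilon x)}{2(n+3)(1+\epsilon x)},\qquad
y=x+\epsilon x^2 ,
\end{equation}
where the radial coordinates are related by $\sigma=-\int_x^\infty\dif x/\alpha$.
It is Einstein, and it is complete if and only if $g_M$ is.
\end{prop}
\begin{proof}
The first claim follows by substitution.
The Einstein property is known, since $g_{2k}$ is quaternionic K\"ahler, but we verify it to fix the constant.
With $b=(n+3)(2+\epsilon x)$ we have $P_U=2n/b$ and $P_W=2/b$.
Also $\tau=\epsilon x(2+\epsilon x)/(1+\epsilon x)$.
Since $V\alpha b^n$ is a constant multiple of $x^{n+3}(2+\epsilon x)^{n+1}$, \eqref{eq:radial} gives
\[
\cL x=x-\mu,\qquad \mu=\frac{\epsilon x^2}{(n+3)(1+\epsilon x)}=\frac{x\tau}b .
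\]
Hence $\Ric|_W=-1$ in \eqref{eq:RV}.
The identity $\epsilon x^2-2\epsilon\alpha=\mu\,(n+1+(n+2)\epsilon x)$ gives $\Ric|_U=-1$.
By \eqref{eq:RicPSK} and \eqref{eq:radialRic}, the horizontal equation is
\[
\dif(\mu\varphi)=\frac{2\epsilon\alpha}y\,\dif x\wedge\varphi+G\eta_3 .
\]
It holds because $\mu'=2\epsilon\alpha/y$ and $k\mu=G$.
Finally, $\alpha$ is comparable to $x^2$, so \eqref{eq:radial} and Lemma \ref{lem:complete} give the last claim.
\end{proof}

\begin{eg}
For a complete PSK manifold, the unstretched metric of Theorem \ref{th:A} is also explicit.
It is radial, with the same $\omega_x$ as in \eqref{eq:cmapdata}.
By \eqref{eq:radialRic} the only equation is $\cL x=x$, and the complete solution is
\[
\alpha=\frac1{x^{n+1}(2+\epsilon x)^n}\int_0^x\xi^{n+2}(2+\epsilon\xi)^n\,\dif\xi ,
\]
which is comparable to $x^2$.
It agrees with \eqref{eq:cmapdata} only for $k=0$.
\end{eg}

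\subsection{Rigidity of the deformed c-map}

\begin{proof}[Proof of Theorem \ref{th:B}]
Proposition \ref{pr:cmap} gives existence.
Conversely, let $g$ be a complete stretched Einstein metric of c-map type.
By Lemma \ref{lem:nogo}, $w=3$.
By Proposition \ref{pr:type}, $y$ is a polynomial in $x$ with $y''=2\epsilon$ and $(y')^2=1+4\epsilon y$.

\emph{Step 1: the metric is radial.}
Put $q=xy'-y$, so that $G'=\tau q/(2xy)$.
In the equation $\Ric|_{\mathcal H}=-\omega$, all terms are closed except possibly the last two of \eqref{eq:RH}.
Taking the exterior derivative, we find
\begin{equation}\label{eq:level}
a\epsilon\,\dif Z^\flat=\frac{\tau q}{2x}\,\eta_3\qquad\text{on the level sets of }x .
\end{equation}
If $\epsilon=0$, then $G$ and hence $t$ are constant, and $(y')^2=1$ forces $y=x$.
This is excluded, so $\epsilon\neq0$ and $\tau q\not\equiv0$.
Since $y>0$ and $x$ is unbounded by Lemma \ref{lem:infty}, we have $\epsilon>0$.

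Contract \eqref{eq:level} with $Z$.
As $\iota_Z\dif Z^\flat=-2\,\dif\alpha$, this gives $\dif\alpha\wedge\dif x=0$.
The form $\dif x/\alpha-\dif\sigma$ on $B$ is therefore closed, and it annihilates $\partial_\sigma$.
Locally on $M$ it equals $\dif\chi$ for a function $\chi$ on $M$, and $x$ is constant along curves on which $\sigma+\chi$ is constant.
If $\dif\chi\neq0$ somewhere, there is such a curve lying over a compact path in $M$ along which $\sigma\to0$.
This contradicts Lemma \ref{lem:infty}.
Thus $x$ depends only on $\sigma$.

Now $\dif Z^\flat=2\alpha k\eta_3$ on level sets.
So \eqref{eq:level} gives $k\neq0$ and
\begin{equation}\label{eq:alpha}
\alpha=\frac{\tau q}{4a\epsilon kx}.
\end{equation}

\emph{Step 2: the variation is special K\"ahler.}
Fix a point of $M$ and let $T=\tr_{\omega_x}\eta_3$, which is a rational function of $x$.
By \eqref{eq:RV}, $P_U$ and $P_W$ are scalar wherever $\tau\neq0$, and hence everywhere.
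Taking traces over $E^3$ and $E^2$ gives $P_U=T/a$ and $P_W=T/(m-a)$.
By \eqref{eq:radial}, the equation $\Ric|_W=-1$ is
\begin{equation}\label{eq:W}
\alpha'+\alpha\Big(\frac{m-a}x+\frac{ay'}y+kT\Big)=x\Big(1-\frac{\tau T}{2(m-a)}\Big).
\end{equation}
Eliminating $\cL x$ between the two equations from \eqref{eq:RV}, and using \eqref{eq:alpha}, gives
\begin{equation}\label{eq:UW}
q\Big(\frac1\tau-\frac1{2akx}\Big)=\frac T2\Big(\frac{xy'}{m-a}+\frac ya\Big).
\end{equation}
Both hold on an interval, so they are identities of rational functions of $x$.

The polynomial $y$ has discriminant $1$, so it has two distinct roots.
Let $x_1$ be any non-zero root.
There $\tau$ has a simple pole and $q=x_1y'(x_1)\neq0$.
By \eqref{eq:alpha}, $\alpha$ has a simple pole at $x_1$.
By \eqref{eq:UW}, $T$ is regular at $x_1$, with
\begin{equation}\label{eq:T}
T(x_1)=-\frac{m-a}{akx_1}.
\end{equation}
The right side of \eqref{eq:W} thus has at most a simple pole at $x_1$.
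On the left, the coefficient of $(x-x_1)^{-2}$ is $a-1$ times the residue of $\alpha$.
Therefore $a=1$.

The map $\theta_3\colon T^{1,0}M\to\mathrm{Hom}(E^3,E^2)$ is injective because $\eta_3>0$.
It is surjective because $P_W$ is a positive scalar.
So $E$ is the variation of a PSK manifold, and $m=n+1$.

\emph{Step 3: the constants.}
Under the isomorphism $\theta_3$, the operator $P_W$ compares $\omega_x$ with $\omega_M$.
As it is scalar, $\omega_x=(b_0+2kx)\,\omega_M$ for some function $b_0$ on $M$, and $T=2n/(b_0+2kx)$.
Equation \eqref{eq:T} now says that $b_0=-4kx_1$.
So $y$ has only one non-zero root, which means
\[
y=\epsilon x^2\pm x,\qquad b_0=\pm4k/\epsilon .
\]
Divide \eqref{eq:UW} by $x$ and let $x\to\infty$.
This gives $1-\epsilon/(2k)=(n+2)\epsilon/(2k)$.
Hence $\epsilon=2k/(n+3)$, and in particular $k>0$.
We arrive at
\[
\omega_x=(n+3)(\epsilon x\pm2)\,\omega_M,\qquad
\alpha=\frac{x^2(\epsilon x\pm2)}{2(n+3)(\epsilon x\pm1)} .
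\]
With the lower sign, positivity of $\omega_x$ forces $x>2/\epsilon$.
The radial length $\int\dif x/\sqrt{2\alpha}$ then converges at the lower end of the range of $x$, which contradicts completeness.
With the upper sign we have \eqref{eq:cmapdata}, and Lemma \ref{lem:infty} gives $\sigma=-\int_x^\infty\dif x/\alpha$.
Thus $g=2(n+3)g_{2k}$, and $g_M$ is complete by Proposition \ref{pr:cmap}.
\end{proof}

\subsection{Functoriality}

\begin{proof}[Proof of Theorem \ref{th:A}]
Existence and uniqueness follow from Theorem \ref{th:MA} and Proposition \ref{pr:tame}.
An isomorphism of variations, covering a biholomorphism of the bases, induces a holomorphic isometry of the bundles $(\det E^w)^k$.
It therefore induces a diffeomorphism of the manifolds $N_{2k}$, compatibly with composition.
This diffeomorphism preserves $\sigma$, $Z$, $\Phi$, $Q$, $\nabla$ and $h$, so it preserves the class of unstretched metrics of c-map type.
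By uniqueness it is an isometry.
For a complete PSK manifold and $k=0$, the metric in Proposition \ref{pr:cmap} is complete, unstretched and Einstein, so it is the metric just constructed.
\end{proof}

The count given after Theorem \ref{th:B} follows from the two theorems and from Theorem \ref{th:MA}(i), which excludes unstretched metrics for $k<0$.
When $E$ has trivial monodromy, the Heisenberg action of \S\ref{sec:ricci} is global and is normalised by the lifted automorphisms.
The isometric action of $\mathrm{Aut}(E)\ltimes\mathrm{Heis}_{2m+1}$ found in \cite{MS} therefore persists in every odd weight.

\begin{eg}
Let $E$ be any VPHS of odd weight over a hyperbolic Riemann surface.
Case (b) of Theorem \ref{th:A} applies.
This includes one-parameter families of Calabi--Yau threefolds with incomplete Weil--Petersson metric, for which every $g_{2k}$ is incomplete.

For examples of case (c) in higher weight, take the exterior tensor product of the variation of a complete PSK manifold with $2l$ copies of the weight $1$ variation on the upper half-plane.
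The result is of Calabi--Yau type and has weight $3+2l$.
Its Weil--Petersson metric is the product metric, which is complete.
\end{eg}

\end{document}
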